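\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\inner[1]{\langle #1\rangle}
\newcommand\defeq{\coloneqq}
\newcommand\Fan{\mathcal{N}}
\newcommand\InSpc{\mathcal{I}}
\newcommand\Real{\mathcal{R}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Steiner's problem for even virtual polytopes]
{Steiner's problem for even virtual polytopes:\\ Braces and null surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
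We determine the combinatorial types of $3$-dimensional inscribed virtual
polytopes with bipartite graph. A bipartite polyhedral graph is the dual graph
of a complete fan carrying a non-degenerate inscribed virtual polytope if and
only if it is a \emph{brace}, that is, any two disjoint edges extend to a
perfect matching. Equivalently, Rivin's linear system for inscribability is
feasible after the inequalities for even cuts are deleted. For a brace with $f$
faces, the space of these fans up to isometry is homeomorphic to $\R^f$.

We also give a $3$-polytope that is not inscribable, although its normal fan
carries a non-degenerate inscribed virtual polytope. This answers a question of
Manecke and Sanyal.

The proofs lift a fan to a polyhedral surface in the null cone of $\R^{3,3}$,
where the square move of bipartite plane graphs acts by a positive exchange
relation.
\end{abstract}

\maketitle

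\section{Introduction}\label{sec:intro}

A graph $G=(V,E)$ is \Def{polyhedral} if it is simple, planar, and
$3$-connected. It is \Def{inscribable} if it is the graph of a $3$-polytope with
all vertices on a sphere. Steiner asked in 1832 whether all polyhedral graphs are
inscribable. Steinitz~\cite{Steinitz} found that they are not: for instance, an
inscribable bipartite graph must have color classes of equal size. The complete
answer is due to Rivin~\cite{Rivin}. Write $\delta(U)$ for the set of edges with
exactly one end in $U\subseteq V$. Then $G$ is inscribable if and only if there
are weights $\omega:E\to\R_{>0}$ with
\begin{equation}\label{eqn:Rivin}
\begin{aligned}
 \omega(\delta(v)) \ &= \ 2\pi &&\text{for all } v\in V,\\
 \omega(\delta(U)) \ &> \ 2\pi &&\text{for all } U\subset V \text{ with } 1<|U|<|V|-1 .
\end{aligned}
\end{equation}
The condition $\omega(e)<\pi$ in the usual formulation is the case $U=e$.

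Manecke and Sanyal~\cite{MS} extended inscribability from polytopes to
\emph{virtual} polytopes. Let $\Fan$ be a complete pointed fan in $\R^3$. Its
cones of dimension $3$, $2$, and $1$ are the regions, walls, and rays. They
correspond to the nodes, edges, and faces of a polyhedral graph, the
\Def{dual graph} $G(\Fan)$. For adjacent regions $R,R'$, let $s_{RR'}$ be the
reflection in the plane of their common wall. By~\cite[Section~5.3]{MS}, an
\Def{inscribed virtual polytope} on $\Fan$ can be described as a family of
vertices $v_R\in\R^3$, one for each region, such that
\[
 v_{R'} \ = \ s_{RR'}(v_R) \qquad\text{for all adjacent } R,R' .
\]
These families form the \Def{inscribed space} $\InSpc(\Fan)$, a vector space of
dimension at most $3$. We call $(v_R)$ \Def{non-degenerate} if none of its edges
has length zero, that is, $v_R\neq v_{R'}$ for adjacent regions. Ordinary
inscribed polytopes are the families in which each $v_R$ lies in the interior of
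$R$. Steiner's problem therefore has a virtual counterpart:

\begin{center}
\it Which graphs are the graphs of inscribed virtual polytopes?
\end{center}

We solve this problem for non-degenerate virtual polytopes and \Def{even}, that
is, bipartite, polyhedral graphs. The fans in question are exactly those whose
inscribed space has the largest possible dimension
(Proposition~\ref{prop:foldable}). The answer is a basic class of matching
theory~\cite{Lovasz}. A connected bipartite graph with at least six nodes and a
perfect matching is a \Def{brace} if any two disjoint edges lie in a common
perfect matching.

\begin{thm}\label{thm:main}
For an even polyhedral graph $G$, the following are equivalent:
\begin{enumerate}[\rm (i)]
 \item $G=G(\Fan)$ for a complete pointed fan $\Fan$ that carries a
 non-degenerate inscribed virtual polytope;
 \item $G$ is a brace;
 \item there are weights $\omega:E\to\R_{>0}$ that satisfy the equations
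 in~\eqref{eqn:Rivin}, and the inequalities for all $U$ of \emph{odd}
 cardinality.
\end{enumerate}
In particular, {\rm (i)} can be decided in polynomial time.
\end{thm}

Up to scaling, Rivin's system is the strict form of the subtour relaxation of the
traveling salesman problem; see Cheung~\cite{Cheung}. Theorem~\ref{thm:main} says
that, for even graphs, passing to virtual polytopes replaces it by Edmonds'
description of the perfect matching polytope~\cite{Edmonds}.

Our second result describes all realizations. Let $\Real(G)$ be the space of
fans as in (i), each with an isomorphism $G(\Fan)\cong G$, modulo orthogonal
transformations. Its topology is induced by the unit vectors on the rays.

\begin{thm}\label{thm:cell}
If $G$ is a polyhedral brace with $f$ faces, then $\Real(G)$ is homeomorphic to
$\R^f$.
\end{thm}

Thus any two realizations can be deformed into each other, up to a reflection.

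\subsection{Virtual versus actual inscribability}
Manecke and Sanyal asked whether there is a polyhedral graph that belongs to an
inscribed virtual polytope but to no inscribed
polytope~\cite[Question~2]{MS}. There is one, and its fan can be chosen
polytopal.

\begin{thm}\label{thm:example}
There is an even $3$-polytope $P$ with $20$ vertices whose graph is not
inscribable and whose normal fan carries a non-degenerate inscribed virtual
polytope.
\end{thm}

They also asked whether Rivin's characterization extends to virtual
polytopes~\cite[Question~3]{MS}. Theorem~\ref{thm:main} is such an extension, but
it does not settle the question as posed. We do not treat graphs with odd faces
or virtual polytopes with edges of length zero. Moreover, our fans need not be
polytopal. This agrees with the definition of virtually inscribable \emph{fans}
in~\cite{MS}, whereas Question~3 concerns polytopal ones. For these,
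Theorem~\ref{thm:main} gives a necessary condition, which is also sufficient if
$G$ is trivalent (Corollary~\ref{cor:trivalent}).

\subsection{Crease patterns and null surfaces}
The fans in Theorem~\ref{thm:main} are the subdivisions of the sphere into convex
polygons that satisfy Kawasaki's angle condition from origami at every vertex.
Their planar analogues are the \emph{t-embeddings} of the dimer model, introduced
by Kenyon, Lam, Ramassamy, and Russkikh~\cite{KLRR} and by Chelkak, Laslier, and
Russkikh~\cite{CLR1}. Existence theorems for t-embeddings of graphs in a disc
were proved in~\cite{KLRR} for a quadrangular boundary and by
Galashin~\cite{Galashin} for general boundaries. They rest on the kernel of a
Kasteleyn matrix with boundary conditions. We are not aware of an earlier result
for the closed sphere.

We borrow two ideas from this literature. One is to regard the graph of the
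folding map as a surface in a space of split signature~\cite{CLR2,Galashin}. The
other is to argue by induction along square moves~\cite{KLRR}; see
also~\cite{Affolter}. In Section~\ref{sec:null} we identify our fans with certain
surfaces in the null cone of $\R^{3,3}$ and show that these surfaces can be
flipped at every $4$-valent ray. In Section~\ref{sec:braces} we show that the
corresponding operation on graphs preserves braces. A reduction theorem of
D.~Thurston~\cite{Thurston} then lets us descend to the cube, and
Section~\ref{sec:real} completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:cell}. Section~\ref{sec:example} contains the proof of
Theorem~\ref{thm:example}.

\section{Foldable fans and null surfaces}\label{sec:null}

From now on all fans are complete and pointed fans in $\R^3$. A fan is even if
its dual graph is, and we then color its regions black and white.

\subsection{Folding maps}
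A \Def{folding map} of $\Fan$ is a continuous map $\varphi:\R^3\to\R^3$ that
agrees on each region $R$ with some $\varphi_R\in O(3)$, where
$\varphi_R\ne\varphi_{R'}$ for adjacent regions. An isometry defined on a plane
has exactly two extensions to $\R^3$, so the conditions amount to
\begin{equation}\label{eqn:fold}
 \varphi_{R'} \ = \ \varphi_R\, s_{RR'} \qquad\text{for all adjacent } R,R'.
\end{equation}
We call $\Fan$ \Def{foldable} if it has a folding map. The map is then unique up
to composition with an element of $O(3)$, and the signs $\det\varphi_R$ show
that $\Fan$ is even. The next statement is close
to~\cite[Sections~3 and~4.2]{MS}.

\begin{prop}\label{prop:foldable}
For a fan $\Fan$, the following are equivalent:
\begin{enumerate}[\rm (a)]
 \item $\Fan$ is even and carries a non-degenerate inscribed virtual polytope;
 \item $\Fan$ is even, and at every ray the dihedral angles of the black regions
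 sum to $\pi$;
 \item $\Fan$ is foldable;
 \item $\dim\InSpc(\Fan)=3$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\Fan$ is even, then the product of the reflections around a ray $r$ is a
rotation about $r$ by $\pm2\beta$, where $\beta\in(0,2\pi)$ is the sum of the
black angles. It is trivial precisely if $\beta=\pi$.

(a) $\Rightarrow$ (b): The rotation based at a region $R\supset r$ fixes $v_R$.
By non-degeneracy, $v_R$ is not on its axis. Hence the rotation is trivial.

(b) $\Rightarrow$ (c): The fundamental group of a plane graph is generated by
conjugates of face boundaries. So the product of reflections along every closed
walk is trivial, and~\eqref{eqn:fold} has a solution.

(c) $\Leftrightarrow$ (d): Both say that all these products are trivial.

(c) $\Rightarrow$ (a): Take $v_R=\varphi_R^{-1}(y)$ for a generic $y\in\R^3$.
\end{proof}

So $\Real(G)$ is the space of foldable fans with dual graph $G$.

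\subsection{Null surfaces}
Let $\R^{3,3}\defeq\R^3\times\R^3$, with the bilinear form
\[
 [(x,y),(x',y')] \ \defeq \ \inner{y,y'}-\inner{x,x'}
\]
and the projection $\pr(x,y)\defeq x$. A vector $p$ is \Def{null} if $[p,p]=0$.
A \Def{null space} is a $3$-dimensional subspace $L$ on which the form vanishes.
Null spaces are the graphs of orthogonal maps, and they satisfy $L^\perp=L$. A
plane on which the form vanishes lies in exactly two null spaces.

\begin{dfn}[Null surface]
A \Def{null surface} is a finite union $S\subset\R^{3,3}$ of polyhedral cones
with $\pr(S)=\R^3$ and
\begin{equation}\label{eqn:null}
 [p,p] \ = \ 0 \quad\text{and}\quad [p,p'] \ \ge \ 0
 \qquad\text{for all } p,p'\in S.
\end{equation}
It is \Def{pointed} if it contains no line through the origin. The \Def{tiles} of
$S$ are the $3$-dimensional sets of the form $S\cap L$ with $L$ a null space.
\end{dfn}

\begin{lem}\label{lem:max}
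Let $S$ be a finite union of polyhedral cones that satisfies~\eqref{eqn:null}.
\begin{enumerate}[\rm (a)]
 \item $\pr$ maps $S$ homeomorphically onto its image.
 \item If $S$ is a cone over a topological $2$-sphere, then $S$ is a null
 surface.
 \item If $S$ is a null surface and $p,p'\in S$ satisfy $[p,p']=0$, then
 $p+p'\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
For null vectors $p=(x,y)$ and $p'=(x',y')$ we have
\begin{equation}\label{eqn:short}
 2[p,p'] \ = \ \|x-x'\|^2-\|y-y'\|^2 .
\end{equation}
So $S$ is the graph of a $1$-Lipschitz map, which gives (a). Part (b) follows
because a continuous injection of a $2$-sphere into a $2$-sphere is onto. In (c),
the vector $p+p'$ is null and pairs nonnegatively with all of $S$.
By~\eqref{eqn:short}, it equals the point of $S$ with the same projection.
\end{proof}

We will use the following remark twice. Let $q$ be a relative interior point of
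a tile $S\cap L$ and let $p\in S$. The linear function $[p,\cdot\,]$ is
nonnegative on the tile. If it vanishes at $q$, then it vanishes on $L$. Hence
\begin{equation}\label{eqn:expose}
 [p,q] \ = \ 0 \quad\Longleftrightarrow\quad p\in S\cap L .
\end{equation}

\begin{prop}\label{prop:lift}
The pointed null surfaces are exactly the graphs of the folding maps of foldable
fans. The regions of the fan are the projections of the tiles.
\end{prop}
\begin{proof}
Let $S$ be a pointed null surface. The $3$-dimensional cones in a finite
presentation of $S$ already project onto $\R^3$, and each of them spans a null
space. So $S$ is the union of finitely many tiles. Each tile is a finite union of
polyhedral cones and is convex by Lemma~\ref{lem:max}(c). Hence it is a pointed
polyhedral cone. By~\eqref{eqn:expose}, two tiles meet in a face of both. Their
projections are therefore the regions of a fan. Distinct tiles span distinct null
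spaces, so $S$ is the graph of a folding map.

Conversely, a folding map $\varphi$ preserves norms and lengths of paths. Its
graph $S$ is a null surface by~\eqref{eqn:short}. Each region $R$ lies in the
projection of a tile, which is a convex set on which $\varphi$ is linear. If this
set were larger than $R$, its interior would meet the relative interior of a wall
of $R$, where $\varphi$ is not linear. So the tiles are the lifts of the regions.
Finally, if $\pm p\in S$, then $p$ is orthogonal to $S$, so $\pm p$ lie in every
tile. As the regions are pointed, $p=0$.
\end{proof}

Accordingly, we speak of the walls, the rays, and the dual graph of a pointed
null surface. The space $\Real(G)$ consists of the pointed null surfaces with
dual graph $G$, modulo $O(3)\times O(3)$.

\subsection{Flips}
Let $S$ be a pointed null surface. Let $p_0$ span a ray that lies in exactly four
walls $W_1,\dots,W_4$, in cyclic order with indices modulo $4$. Denote by $R_i$
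the tile between $W_i$ and $W_{i+1}$. Choose any vectors
$p_i\in W_i\setminus\R p_0$; they need not span rays of $S$.

Then $p_0,p_i,p_{i+1}$ is a basis of the null space $\lin R_i$. Moreover,
\begin{equation}\label{eqn:opposite}
 [p_i,p_{i+2}] \ > \ 0 ,
\end{equation}
since otherwise $p_{i+2}\in(\lin R_i)^\perp=\lin R_i$ and so $R_i=R_{i+1}$. We
scale so that $[p_1,p_3]=[p_2,p_4]=1$. The orthogonal complement of
$p_1,\dots,p_4$ has signature $(1,1)$ and contains $p_0$. It contains a unique
null vector $p_0^*$ with
\[
 [p_0,p_0^*] \ = \ -1 .
\]
Expanding a null vector $p$ in the basis $p_0,p_0^*,p_1,\dots,p_4$ gives the
\Def{exchange relation}
\begin{equation}\label{eqn:exchange}
 [p,p_0]\,[p,p_0^*] \ = \ [p,p_1]\,[p,p_3]+[p,p_2]\,[p,p_4] .
\end{equation}
Put $T_i\defeq\cone(p_0,p_i,p_{i+1})$ and $T_i^*\defeq\cone(p_0^*,p_i,p_{i+1})$,
and let $S_0$ be the closure of $S\setminus\bigcup_i T_i$. The \Def{flip} of $S$
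is
\[
 S^* \ \defeq \ S_0\cup T_1^*\cup T_2^*\cup T_3^*\cup T_4^* .
\]

\begin{lem}\label{lem:flip}
$S^*$ is a null surface. The map $h:S\to S^*$ that fixes $S_0$, sends $p_0$ to
$p_0^*$, and is linear on each $T_i$ is a homeomorphism. If $S^*$ is not pointed,
then the dual graph of $S$ is the graph of the cube and $p_1,\dots,p_4$ span
rays of $S$.
\end{lem}
\begin{proof}
All vectors in $S^*$ are null. For~\eqref{eqn:null} it remains to show that
$[p,p_0^*]\ge0$ for $p\in S_0$, and by continuity there are only two cases to
consider. If $p$ is in the relative interior of a tile other than
$R_1,\dots,R_4$, then $[p,p_0]>0$ by~\eqref{eqn:expose}, and the claim follows
from~\eqref{eqn:exchange}. If $p\in R_i\setminus T_i$, write
$p=\alpha p_i+\beta p_{i+1}-\gamma p_0$. Since $W_i$ and $W_{i+1}$ are facets of
$R_i$, we have $\alpha,\beta\ge0$. Hence $[p,p_0^*]=\gamma>0$.

The set $S_0$ meets $\bigcup_iT_i$ in $\bigcup_i\cone(p_i,p_{i+1})$, so $h$ is
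well defined. A point of $T_i^*$ outside $\cone(p_i,p_{i+1})$ pairs negatively
with $p_0$ and therefore does not lie in $S$. As $p_0^*,p_1,\dots,p_4$ are
linearly independent, $h$ is injective and thus a homeomorphism. By
Lemma~\ref{lem:max}(b), $S^*$ is a null surface.

Suppose that $\pm p\in S^*$ with $p\neq0$. Then $p$ is orthogonal to $S^*$. Since
$S$ is pointed, we may assume that $p$ lies in some $T_i^*$. Pairing with
$p_{i+2}$ and $p_{i+3}$ shows that $p$ is a positive multiple of $p_0^*$. Now
$[-p_0^*,p_0]>0$, so $-p_0^*$ lies in no $T_j^*$ and hence lies in $S$. By
Lemma~\ref{lem:max}(c), $S$ contains the four cones $\cone(-p_0^*,p_i,p_{i+1})$.
Together with the $T_i$ they form a cone over the boundary of an octahedron,
which is all of $S$ by Lemma~\ref{lem:max}(a) and~(b). These eight cones span
distinct null spaces, so they are the tiles.
\end{proof}

\section{Braces and square moves}\label{sec:braces}

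\subsection{Odd cuts}
A bipartite graph is \Def{balanced} if its color classes $B$ and $W$ have the
same size $m$. In this case we call an independent set \Def{large} if it has at
least $m-1$ elements. We use the standard description of braces by a Hall
condition~\cite{Plummer}: a bipartite graph is a brace if and only if it is
balanced with $m\ge3$ and every $X\subset B$ with $1\le|X|\le m-2$ has at least
$|X|+2$ neighbors. The last condition says that
\begin{equation}\label{eqn:brace}
 \text{every large independent set is monochromatic.}
\end{equation}

\begin{prop}\label{prop:odd}
Conditions {\rm (ii)} and {\rm (iii)} of Theorem~\ref{thm:main} are equivalent.
\end{prop}
\begin{proof}
Suppose that $\omega>0$ satisfies the equations in~\eqref{eqn:Rivin}. Then $G$ is
balanced. Let $|U|$ be odd with $1<|U|<|V|-1$. After passing to the complement,
we may assume that $s\defeq|U\cap B|-|U\cap W|$ is positive. The set
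$I\defeq(U\cap W)\cup(B\setminus U)$ has $m-s$ elements, and
\[
 \omega(\delta(U)) \ = \ 2\pi s+2\,\omega(\{e\in E: e\subseteq I\}) .
\]
So the inequality for $U$ fails exactly when $s=1$ and $I$ is independent. The
sets $I$ that arise with $s=1$ are all the sets of size $m-1$ containing both
colors. Hence $\omega$ satisfies the odd inequalities if and only
if~\eqref{eqn:brace} holds.

It remains to note that a brace has a positive solution of the equations. By
Hall's theorem every edge lies in a perfect matching, so we can take $2\pi$ times
the average of all perfect matchings.
\end{proof}

\begin{lem}\label{lem:conn}
Every brace is $3$-connected.
\end{lem}
\begin{proof}
This is well known. A node with at most two neighbors, together with its
non-neighbors of the other color, would violate~\eqref{eqn:brace}. Now suppose
that deleting at most two nodes leaves nonempty parts $V_1,V_2$ with no edge
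between them. Each part contains an edge and hence both colors. The independent
sets $(B\cap V_1)\cup(W\cap V_2)$ and $(W\cap V_1)\cup(B\cap V_2)$ have at least
$2m-2$ elements in total, so one of them violates~\eqref{eqn:brace}.
\end{proof}

An even polyhedral graph satisfies $\frac32|V|\le|E|\le2|V|-4$. It therefore has
at least $8$ nodes and at least $6$ faces, and either bound is attained only by
the graph of the cube. The cube is a brace.

\subsection{Square moves}
In a polyhedral graph, faces are induced cycles, and two distinct faces share at
most a node or an edge. Let $G$ be an even polyhedral graph with a quadrangular
face $F=u_1u_2u_3u_4$. If $u_i$ is trivalent, let $t_i$ be its neighbor outside
$F$.

The nodes $t_i$ are distinct. Indeed, $t_i$ and $t_{i+1}$ have different colors.
If $t_1=t_3=t$, then the faces through $tu_1u_2$ and $tu_3u_2$ share the
non-adjacent nodes $t$ and $u_2$. So they coincide, and this face shares two
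edges with $F$, which is impossible.

\begin{dfn}[Square move]
Delete the four edges of $F$. Inside $F$, draw a new $4$-cycle
$F'=u_1'u_2'u_3'u_4'$ and the edges $u_iu_i'$. Call the result $\widetilde G$.
For each $i$ such that $u_i$ was trivalent in $G$, contract the path
$t_iu_iu_i'$. This removes $u_i$ and \Def{merges} $u_i'$ with $t_i$. The
resulting bipartite plane multigraph is denoted by $\mu_F(G)$, and its underlying
simple graph by $G_F$.
\end{dfn}

The faces of $\mu_F(G)$ correspond to those of $G$. Parallel edges arise only if
$u_i$ and $u_{i+1}$ are trivalent and $t_it_{i+1}$ is an edge. Then
$t_iu_iu_{i+1}t_{i+1}$ is a face of $G$, and it becomes a digon that shares an
edge with $F'$. We write $k(G,F)$ for the number of these digons. Thus $G_F$ has
$k(G,F)$ faces fewer than $G$, and $F'$ is one of them.

\begin{prop}\label{prop:invariance}
If $G$ is not the cube, then $G$ is a brace if and only if $G_F$ is.
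\end{prop}
\begin{proof}
Let $c$ be the number of contractions. Both color classes change in size by
$2-c$, so we may assume that both graphs are balanced. Their classes have sizes
$m\ge5$ and $m'=m+2-c\ge3$.

Suppose that $G$ is a brace, and let $I'$ be a large independent set of $G_F$.
Replace each merged node in $I'$ by both $t_i$ and $u_i'$, and add $u_i$ for each
merged node that is not in $I'$. This gives an independent set $\widetilde I$ of
$\widetilde G$ with $|\widetilde I|=|I'|+c\ge m+1$. Remove from $\widetilde I$
the nodes of $F'$. If there are none, also remove $u_1$ and $u_3$. If $u_j'$ is
the only one, also remove $u_{j+2}$. In every case we lose at most two nodes, and
the remaining set $I$ avoids two opposite nodes of $F$. So $I$ is a large
independent set of $G$. It is monochromatic, say black. Hence $\widetilde I$
misses at most one black node of $G$.

A white node of $G$ that is not removed by a contraction is adjacent in
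$\widetilde G$ to at least two black nodes of $G$, so it is not in
$\widetilde I$. A white node of $I'$ can thus only be an unmerged $u_j'$. Suppose
there is one. Then $u_j$ is the missing black node. Hence
$u_{j+2}\in\widetilde I$, and $u_j'$ is the only node of $F'$ in $\widetilde I$.
If $u_{j\pm1}$ is trivalent in $G$, then it is adjacent to
$t_{j\pm1}\in\widetilde I$. So $\widetilde I$ contains no white node of $G$ at
all, and $|\widetilde I|=m$. This contradiction shows that $I'$ is monochromatic.

Conversely, suppose that $G_F$ is a brace and that $I$ is a large independent set
of $G$ containing both colors. We may assume that $I$ avoids $u_2$ and $u_4$ and
that these nodes are white. Then $I\cup\{u_2',u_4'\}$ is independent in
$\widetilde G$. Pass to $G_F$, discarding the removed nodes and keeping a merged
node only if both $t_i$ and $u_i'$ are in this set. Each contraction costs at
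most one element, so we obtain a large independent set $I'$ of $G_F$. It misses
the two white nodes represented by $u_1'$ and $u_3'$. Being large and
monochromatic, it is black and misses at most one black node. But a white node of
$I$ is not on $F$, and it is adjacent to at most one removed node because
$t_1\ne t_3$. So it has two neighbors that give distinct black nodes of $G_F$
outside $I'$, a contradiction.
\end{proof}

\subsection{Reduction}
A \emph{triple diagram} is a system of oriented curves in a disc that meet only
in triple crossings, with orientations alternating around each crossing and along
the boundary. D.~Thurston~\cite{Thurston} proved that every connected triple
diagram can be brought to one with the fewest crossings for its pairing of
endpoints by three kinds of moves: $2\leftrightarrow2$ moves at bigons, $1\to0$
moves at monogons, and deletion of simple loops without crossings. We need the
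following consequence.

\begin{lem}\label{lem:reduce}
Starting from any even polyhedral graph, some sequence of square moves
$G\mapsto\mu_F(G)$ leads to a multigraph that is not a polyhedral graph.
\end{lem}
\begin{proof}
We use the usual dictionary; see~\cite{GK}. Let $\Gamma$ be a connected bipartite
graph on the sphere whose black nodes are trivalent. Around each white node, draw
a counterclockwise cycle through its neighbors. This gives a triple diagram with
a crossing at each black node. A white node of degree $j$ and a face with $2j$
sides each become a $j$-gon. There are thus two kinds of $2\leftrightarrow2$
moves. At a bivalent white node, the move contracts its two edges and splits the
resulting $4$-valent black node in the other way. At a quadrangular face, it is a
square move in which only the two black nodes of the face are contracted.

Removing a small disc around a point of an arc gives a connected triple diagram
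with two endpoints. A minimal such diagram has no crossings. Since
$2\leftrightarrow2$ moves preserve connectedness and the number of crossings,
Thurston's theorem yields a sequence of them that creates a monogon. In $\Gamma$,
this is a white leaf or a digon.

A \emph{splitting} of an even polyhedral graph $G$ is obtained by replacing each
black node with a plane tree of trivalent black nodes and subdividing the edges
of this tree by bivalent white nodes. A splitting has no leaves and no digons.
Moves of the first kind turn a splitting of $G$ into another one. A quadrangular
face of a splitting contains no bivalent node, since $G$ has no digons. So it
comes from a quadrangular face $F$ of $G$, and the move at this face produces a
splitting of $\mu_F(G)$. Indeed, if a black $u_i$ is not trivalent in $G$, then a
bivalent node of its tree becomes $u_i'$. If a white $u_i$ is trivalent in $G$,
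then it becomes a bivalent node that attaches $u_i'$ to the tree of $t_i$.

If all sequences of square moves stayed among polyhedral graphs, then all
sequences of $2\leftrightarrow2$ moves would stay among their splittings, and no
monogon could appear.
\end{proof}

\section{Realization spaces}\label{sec:real}

We first treat the cube and then compare the realizations of $G$ and $G_F$.

\begin{prop}\label{prop:cube}
If $G$ is the graph of the cube, then $\Real(G)\cong\R^6$.
\end{prop}
\begin{proof}
Let $S$ be a pointed null surface with dual graph $G$. Let $a_i,b_i$ for
$i=1,2,3$ span the three pairs of rays that correspond to opposite faces. By
\eqref{eqn:opposite}, we can scale so that $[a_i,b_i]=1$. All other products
vanish, so the six vectors form a basis. The form is negative definite on
$\R^3\times\{0\}$, which therefore meets $\lin(b_1,b_2,b_3)$ trivially. Hence
\begin{equation}\label{eqn:M}
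 \R^3\times\{0\} \ = \ \Bigl\{\sum_i x_ia_i-\sum_i(Mx)_ib_i \ : \ x\in\R^3\Bigr\}
\end{equation}
for a unique $3\times3$ matrix $M$, and $M+M^t$ is positive definite. Replacing
$a_i,b_i$ by $\tau_ia_i,\tau_i^{-1}b_i$ with $\tau_i>0$ multiplies $M_{ij}$ by
$\tau_i\tau_j$. So there is a unique scaling with all $M_{ii}=1$. Two surfaces
give the same normalized matrix if and only if they differ by an isometry of
$\R^{3,3}$ that preserves $\R^3\times\{0\}$, that is, by an element of
$O(3)\times O(3)$.

Conversely, let $M$ have unit diagonal and $M+M^t$ positive definite. In a vector
space with basis $a_i,b_i$ and the above products, the right-hand side
of~\eqref{eqn:M} is negative definite and its orthogonal complement is positive
definite. Gram--Schmidt identifies this space with $\R^{3,3}$, continuously in
$M$, so that~\eqref{eqn:M} holds. The eight cones spanned by one vector from each
pair form a pointed null surface by Lemma~\ref{lem:max}(b). Thus $\Real(G)$ is
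homeomorphic to the set of these matrices, which is a nonempty open convex subset
of $\R^6$.
\end{proof}

\begin{prop}\label{prop:step}
Let $G$ be an even polyhedral graph other than the cube, and let $F$ be a
quadrangular face. If $\Real(G)\ne\varnothing$, then $G_F$ is polyhedral. If
$G_F$ is polyhedral, then
\[
 \Real(G) \ \cong \ \Real(G_F)\times(0,1)^{k(G,F)} .
\]
\end{prop}
\begin{proof}
Let $S$ be a pointed null surface with dual graph $G$. Let $p_0$ span the ray of
$F$, let $R_i$ be the tile of $u_i$, and let $p_i$ span the second ray of the
wall $W_i$. The flip $S^*$ is a pointed null surface by Lemma~\ref{lem:flip}. It
is subdivided into the following pieces: the tiles of $S$ not containing $p_0$,
the cones $T_i^*$, and the closures of the nonempty sets $R_i\setminus T_i$. Note
that $R_i=T_i$ if and only if $u_i$ is trivalent.

If $R_i=T_i$, then $T_i^*$ and the tile of $t_i$ span the same null space, namely
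the one through $p_i$ and $p_{i+1}$ that differs from $\lin R_i$. Any other two
pieces with a $2$-dimensional intersection span different null spaces. For
$T_i^*$ and $T_{i+1}^*$, this follows from~\eqref{eqn:opposite}. For $T_i^*$ and
the rest of $R_i$, it follows from $[p_0,p_0^*]\ne0$. In the remaining cases it
is inherited from $S$. Since tiles are convex, the tiles of $S^*$ are obtained
from the pieces by merging $T_i^*$ with the tile of $t_i$ whenever $u_i$ is
trivalent.

The resulting cell decomposition of $S^*$ is dual to $\mu_F(G)$. A digon
corresponds to a vector $p_i$ that lies in only two tiles and hence in the
relative interior of a wall. So $S^*$ has dual graph $G_F$, which is therefore
polyhedral. In addition, for each digon we get a marked half-line in the relative
interior of the corresponding wall at $p_0^*$. We record it by its angle with
$p_0^*$ as a fraction of the angle of the wall, both measured after applying
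$\pr$. This defines a map $\Real(G)\to\Real(G_F)\times(0,1)^{k(G,F)}$.

For the inverse, take a pointed null surface $S^*$ with dual graph $G_F$ and any
such marks. Let $p_0^*$ span the ray of $F'$. On each of its four walls, let
$p_i$ span the mark if there is one, and the second ray otherwise. With the marks
inserted, the cell decomposition of $S^*$ is dual to $\mu_F(G)$. Let $S$ be the
flip of $S^*$ at $p_0^*$; it replaces the cones $T_i^*$ by cones $T_i$. If $S$
were not pointed, then by Lemma~\ref{lem:flip} there would be no marks and $G_F$
would be the cube. But then $G$ would have six faces, which we excluded.

The cone $T_i^*$ is a whole tile of $S^*$ if and only if $u_i'$ is trivalent in
$\mu_F(G)$, that is, unmerged. In this case $T_i$ merges with the tile of $u_i$,
by the argument above. Otherwise $T_i^*$ is a proper part of the tile of $t_i$,
and $T_i$ is a new triangular tile, which restores the node $u_i$. Hence $S$ has
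dual graph $G$.

The relation between $p_0$ and $p_0^*$ is symmetric, so the two constructions are
inverse to each other. Both are continuous and commute with $O(3)\times O(3)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cell}]
By Propositions~\ref{prop:foldable} and~\ref{prop:odd}, it suffices to prove the
following statement for even polyhedral graphs $G$ with $f$ faces:
\emph{if $G$ is a brace or $\Real(G)\neq\varnothing$, then $G$ is a brace and
$\Real(G)\cong\R^f$.} We use induction on $f$. The case $f=6$ is
Proposition~\ref{prop:cube}.

Let $f>6$. By Propositions~\ref{prop:invariance} and~\ref{prop:step}, a square
move between polyhedral graphs preserves the number of faces, the property of
being a brace, and the homeomorphism type of $\Real(G)$. By
Lemma~\ref{lem:reduce}, we may therefore assume that $G$ has a quadrangular face
$F$ for which $\mu_F(G)$ is not polyhedral.

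On the other hand, $G_F$ is polyhedral. If $G$ is a brace, this follows from
Proposition~\ref{prop:invariance} and Lemma~\ref{lem:conn}. If
$\Real(G)\ne\varnothing$, it follows from Proposition~\ref{prop:step}. Hence
$G_F\neq\mu_F(G)$, so $k\defeq k(G,F)\ge1$. By the same two propositions, $G_F$
is a brace or $\Real(G_F)\ne\varnothing$. It has $f-k$ faces, so by induction it
is a brace with $\Real(G_F)\cong\R^{f-k}$. We conclude that $G$ is a brace and
that $\Real(G)\cong\R^{f-k}\times(0,1)^k\cong\R^f$.
\end{proof}

\section{Polytopal fans}\label{sec:example}

For trivalent even graphs, non-degenerate virtual polytopes give no new
combinatorial types.

\begin{cor}\label{cor:trivalent}
A trivalent even polyhedral graph satisfies the conditions of
Theorem~\ref{thm:main} if and only if it is inscribable.
\end{cor}
\begin{proof}
An inscribable even graph satisfies (i). Conversely, let $G$ be a trivalent
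brace. By the proof of Proposition~\ref{prop:odd}, the constant weight $2\pi/3$
satisfies the odd inequalities. Both sides of a cut with three edges have odd
cardinality, so one of them is a single node. Thus the dual triangulation has no
separating triangle and is $4$-connected. By Dillencourt and Smith~\cite{DS}, a
bipartite trivalent polyhedral graph with $4$-connected dual is inscribable.
\end{proof}

In general, the even inequalities in~\eqref{eqn:Rivin} do make a difference.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The truncated octahedron is the convex hull of the signed permutations of
$(0,1,2)$. Along an edge, each coordinate changes by at most $1$. So its part
\[
 Q \ \defeq \ \{x\in\R^3 : |x_1|+|x_2|+|x_3|\le3,\ |x_1|\le1,\ |x_2|\le2,\ |x_3|\le2\}
\]
has as vertices the $16$ signed permutations with $|x_1|\le1$. The facets of $Q$
are six squares and eight isosceles trapezoids. Let
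\[
 P \ \defeq \ Q+[-e_3,e_3] .
\]
Adding the segment stretches each of the four vertices $(\pm1,\pm2,0)$ into a
vertical edge and turns the four vertical squares into centrally symmetric
hexagons. The other facets are translated. So $P$ is even and has $20$ vertices.

In every facet of $P$, the angles at the black vertices and the angles at the
white vertices have the same sum. For the squares and trapezoids, opposite angles
add up to $\pi$. For the hexagons, opposite vertices have equal angles and
different colors. The dihedral angles of the normal fan at a ray are the
supplements of the angles of the corresponding facet. Hence the normal fan
satisfies Proposition~\ref{prop:foldable}(b), and it carries a non-degenerate
inscribed virtual polytope.

Suppose that $\omega$ solves~\eqref{eqn:Rivin} for the graph of $P$. Let $A$ be
the set of the four vertices that come from $(\pm1,0,2)$ and $(0,\pm2,1)$. It is
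independent, so $\omega(\delta(A))=8\pi$. The two vertices that come from
$(0,\pm1,2)$ have all their neighbors in $A$, which accounts for weight $4\pi$.
The upper end of each of the four vertical edges is trivalent and has two
neighbors in $A$. The vertical edge has weight less than $\pi$, so these two
edges have total weight more than $\pi$. Altogether
$\omega(\delta(A))>4\pi+4\pi$, a contradiction.
\end{proof}

Among even polyhedral graphs, those with a polytopal foldable fan thus form a
class that strictly contains the inscribable graphs and is contained in the
braces.

\begin{quest}
For which polyhedral braces $G$ does $\Real(G)$ contain a polytopal fan?
\end{quest}

\end{document}
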